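\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\oB}{\overline{\mathbf{B}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Free boundary CMC disks without regularization]{Free boundary disks with constant mean curvature in $\RR^3$: a proof without regularization}
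\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Cheng on branched disks of constant mean curvature $H$ that meet an embedded sphere $\Sigma\subseteq\RR^3$ orthogonally. The first, which refines a theorem of Struwe, provides a disk of Morse index at most one for almost every $H$ below the mean curvature of a convex barrier. The second provides a disk for every such $H$ when $\Sigma$ is its own barrier. We use no perturbed functional, flow or harmonic replacement. Letting the domain metric vary in the min-max yields smooth, almost conformal Palais--Smale sequences. Their convergence follows from an elementary bound for the area of a map by the square of the $L^1$-norm of its Laplacian.
\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth surface $\Sigma\subseteq\RR^3$ diffeomorphic to $S^2$, bounding an open set $\Omega$. Fix also a strictly convex closed surface $\Sigma'=\partial\Omega'$ with $\Sigma\subseteq\overline{\Omega'}$, whose mean curvature (the sum of the principal curvatures) is everywhere at least $H_0>0$. We write $\bB$ for the open unit disk. Our purpose is to give a simple proof of the following two results of Cheng~\cite{Cheng22}.

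\begin{thm}\label{thm:1}
Almost every $H\in(0,H_0)$ is the mean curvature of a non-constant free boundary branched immersion $u:(\oB,\partial\bB)\to(\overline{\Omega'},\Sigma)$ of Morse index at most $1$.
\end{thm}

For a round barrier $\Sigma'$, and without the index bound, this goes back to Struwe~\cite{Struwe88}. When one can take $\Sigma'=\Sigma$, there are no exceptional values.

\begin{thm}\label{thm:2}
If $\Sigma$ is strictly convex with mean curvature at least $H_0>0$, then every $H\in(0,H_0)$ is the mean curvature of a non-constant free boundary branched immersion $u:(\oB,\partial\bB)\to(\overline{\Omega},\Sigma)$.
\end{thm}

In both statements, $u$ is smooth on $\oB$, has finitely many branch points, and satisfies
\begin{equation}\label{eq:cmc}
\left\{
\begin{array}{ll}
\Delta u=H\,u_{x^1}\times u_{x^2} & \text{in }\bB,\\
|u_{x^1}|=|u_{x^2}|,\quad \langle u_{x^1},u_{x^2}\rangle=0 & \text{in }\bB,\\
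u\in\Sigma,\quad u_r\perp T_u\Sigma & \text{on }\partial\bB.
\end{array}
\right.
\end{equation}
Such maps are critical for $E=D+HV$, where $D$ is the Dirichlet energy and $V$ is the enclosed volume. The Morse index is that of the second variation
\begin{equation}\label{eq:index-form}
\int_\bB |\nabla v|^2+H\langle v,\,v_{x^1}\times u_{x^2}+u_{x^1}\times v_{x^2}\rangle+\int_{\partial\bB}\langle A_\Sigma(v,v),u_r\rangle
\end{equation}
on the fields $v\in W^{1,2}(\bB;\RR^3)$ with $v\in T_u\Sigma$ along $\partial\bB$. Here $A_\Sigma$ is the vector-valued second fundamental form of $\Sigma$.

Palais--Smale sequences of the Dirichlet energy can lose energy in necks~\cite{Parker}, and earlier constructions replace them by better sequences. Struwe~\cite{Struwe88} uses a heat flow. Cheng~\cite{Cheng22} uses a perturbation in the spirit of Sacks--Uhlenbeck~\cite{SU}, as Struwe~\cite{Struwe84} and Fraser~\cite{Fraser} did for $H=0$ and Cheng--Zhou~\cite{CZ} did for spheres. Analogues of Theorem~\ref{thm:1} for other contact angles are due to Cheng~\cite{Cheng23} and, in arbitrary codimension, to Gao--Zhu~\cite{GZ}. We know of no proof of Theorem~\ref{thm:2} other than the original one.

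For $H=0$ there is a third method, introduced by Colding--Minicozzi~\cite{CM} and developed further in~\cite{LSZ,LP,CZ26}. It combines almost conformal reparametrization with harmonic replacement. We share with it the idea that almost conformality prevents the loss of energy in necks; see also Lamm--Sharp~\cite{LS}. Our main observation is that almost conformality is enough by itself, even for sequences that are almost critical in a very weak sense.

\subsection*{Outline of proofs}
We regard $E$ as a function of a smooth map \emph{and} a smooth metric on the disk. Variations $v$ of the map are measured by $\|v\|_\infty+\|\nabla v\|_2$, and variations of the metric in $L^\infty$. In this conformally invariant norm, Taylor's formula for $E$ holds uniformly on sets of bounded energy. A single small deformation then shows that a nearly optimal sweepout has a slice which is almost critical and has approximate index at most one (Proposition~\ref{prop:existence}). After uniformizing the metric of this one slice we have an almost conformal map.

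The analysis rests on Lemma~\ref{lemm:key}, whose main part says, roughly, that $\Area(w)\le C\|\Delta w\|_{L^1}^2$ for every map $w$. For conformal immersions this is a case of the Michael--Simon inequality~\cite{MS}, but we need it without conformality. It holds because the Jacobian of two logarithmic potentials is integrable, a fact known in another context as the finiteness of the area of the amoeba of a line~\cite{PR}. For almost conformal maps, area and energy nearly agree, so the inequality can play the role of Sobolev's in Lions' concentration-compactness argument~\cite{Lions}. The same lemma shows that the limit is continuous, which would otherwise call for the regularity theory of~\cite{Gruter,GHN}. Finally, since the metric is among the variables, our index bound applies directly to the Jacobi form of the surface.

Compared with~\cite{Cheng22}, we thus need no regularity theory, Palais--Smale condition or small-energy estimates for a perturbed problem, and no comparison of blow-up scales. We also do without the removable singularity theorem, the classification of $H$-spheres, the deformation away from compact sets of critical points, and the index comparison modeled on~\cite{EM}. Besides textbook linear analysis and measure theory, we quote four classical results, each stated where it is used: uniformization of the disk, the $C^{1,\alpha}$-regularity of \emph{continuous} weak solutions, the Hartman--Wintner theorem, and Hersch's balancing lemma.

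Several ingredients are borrowed. The enclosed volume, the mountain pass geometry and the monotonicity trick are Struwe's~\cite{Struwe88}. The cut-off of $H$ outside the barrier is taken from~\cite{Cheng22}, and the passage from Theorem~\ref{thm:1} to Theorem~\ref{thm:2} through Hersch's trick from~\cite{CZ,Cheng22}. Palais--Smale sequences with index information were constructed in Hilbert spaces by Fang--Ghoussoub~\cite{FG}, and were combined with the monotonicity trick in~\cite{BCJS}. We prove the versions that we need.

\subsection*{Organization}
Section~\ref{sec:functional} sets up the variational problem, and Section~\ref{sec:estimates} contains the two basic estimates. Sections~\ref{sec:index} and~\ref{sec:existence} produce almost critical points with an index bound. Theorem~\ref{thm:1} is proved in Section~\ref{sec:limit}, and Theorem~\ref{thm:2} in Section~\ref{sec:convex}.

\section{The functional}\label{sec:functional}
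\subsection{Notation}
We view $\nabla u$ as a $3\times2$ matrix. For such a matrix $P$, with columns $P_1,P_2$, put
\[
J(P)=P_1\times P_2,\qquad \Phi(P)=P^\top P-\tfrac12|P|^2I .
\]
Thus $\Area(u)=\int_\bB|J(\nabla u)|$, and $u$ is weakly conformal when $\Phi(\nabla u)=0$. If $s_1\ge s_2$ are the singular values of $P$, then $|J|=s_1s_2$ and $\sqrt2|\Phi|=s_1^2-s_2^2$. Hence
\begin{equation}\label{eq:area-energy}
2|J(P)|\le|P|^2\le2|J(P)|+2|\Phi(P)|.
\end{equation}
We write $\|\phi\|=\|\phi\|_\infty+\|\nabla\phi\|_2$, and $\widehat\eta$ for the harmonic function with the same boundary values as $\eta$. By \emph{logarithmic cut-offs} at $x\in\oB$ we mean smooth functions $\eta_j:\oB\to[0,1]$, equal to $1$ near $x$, with supports shrinking to $x$ and $\|\nabla\eta_j\|_2\to0$.

Let $\cM$ be the set of smooth maps $(\oB,\partial\bB)\to(\RR^3,\Sigma)$, and $T_u\cM$ the space of smooth $v:\oB\to\RR^3$ with $v\in T_u\Sigma$ on $\partial\bB$. Choose $d\in C_c^\infty(\RR^3)$ which agrees near $\Sigma$ with the signed distance, negative in $\Omega$, and let $N=\nabla d$. Then
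\begin{equation}\label{eq:projection}
\pi_u\phi=\phi-\chi N(u),\qquad\text{where }\chi=\widehat{\langle\phi,N(u)\rangle},
\end{equation}
is a linear projection of $C^\infty(\oB;\RR^3)$ onto $T_u\cM$.

\subsection{A barrier}
It suffices to prove both theorems for $H\in(0,H_1)$, where $H_1\in(0,H_0)$ is arbitrary. We fix $H_1$, and $H$ always lies in this range.

\begin{lemm}\label{lemm:barrier}
There are $f\in C_c^\infty(\RR^3;[0,1])$ with $f=1$ near $\overline{\Omega'}$, and $G\in C^2(\RR^3)$ with $\overline{\Omega'}=\{G\le1\}$, such that for all small $\ep>0$ the function $\Psi=G_\ep:=G+\ep|y|^2$ satisfies
\begin{equation}\label{eq:barrier}
\tr_\Pi\nabla^2\Psi>H_1f|\nabla\Psi|\quad\text{on $\RR^3$, for all $2$-planes }\Pi.
\end{equation}
\end{lemm}
\begin{proof}
Place the origin in $\Omega'$, and let $\rho$ be the positively $1$-homogeneous function equal to $1$ on $\Sigma'$. Pick $H_2\in(H_1,H_0)$. On $\Sigma'$ we have
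\[
\tfrac1k\big(\tr_\Pi\nabla^2\rho^k-H_2|\nabla\rho^k|\big)=\tr_\Pi\nabla^2\rho-H_2|\nabla\rho|+(k-1)|\mathrm{proj}_\Pi\nabla\rho|^2 .
\]
The last term vanishes only if $\Pi$ is tangent to $\Sigma'$, and then the other two add up to at least $(H_0-H_2)|\nabla\rho|>0$. By compactness, there is $k\ge3$ for which the expression is always positive. By homogeneity, $G=\rho^k$ satisfies $\tr_\Pi\nabla^2G>H_2|\nabla G|/\rho$ away from $0$.

Take $f$ supported in $\{\rho<H_2/H_1\}$. Then $G$ satisfies~\eqref{eq:barrier} except at $0$, where both sides vanish. The function $|y|^2$ satisfies~\eqref{eq:barrier} outside the compact set $\supp f\cap\{|y|\ge2/H_1\}$. So $G_\ep$ satisfies it outside that set for all $\ep>0$, and on that set for small $\ep$.
\end{proof}

\subsection{The enclosed volume}
A \emph{path} is a smooth map $\gamma:[0,1]\times\oB\to\RR^3$ whose slices $\gamma_t$ lie in $\cM$. With $f$ as above, set
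\[
V(\gamma)=\int_{[0,1]\times\bB}\gamma^*(f\Vol)=\int_0^1\!\!\int_\bB f(\gamma_t)\langle\partial_t\gamma_t,J(\nabla\gamma_t)\rangle .
\]
The form $f\Vol$ is closed and pulls back to zero under maps into $\Sigma$. By Stokes' theorem, the volumes of the four oriented sides of a smooth rectangle of maps in $\cM$ therefore add up to zero.

\begin{lemm}\label{lemm:isoperimetric}
If $\gamma_0$ is constant, then $\dist(V(\gamma),|\Omega|\ZZ)\le C_\Sigma\Area(\gamma_1)^{3/2}$.
\end{lemm}
\begin{proof}
For almost every $y$, let $\theta(y)\in\ZZ$ be the signed number of preimages of $y$ under $\gamma$. This is an integrable function with compact support, and $V(\gamma)=\int f\theta$. If $Y$ is a smooth vector field compactly supported in $\RR^3\setminus\Sigma$, Stokes' theorem gives $\int\theta\Div Y=\int_\bB\langle Y(\gamma_1),J(\nabla\gamma_1)\rangle$. So the total variation of $\theta$ in $\RR^3\setminus\Sigma$ is at most $\Area(\gamma_1)$.

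Let $k\in\ZZ$ be a median of $\theta$ on $\Omega$. The Sobolev--Poincar\'e inequality in $\Omega$ and the Sobolev inequality in $\RR^3\setminus\overline\Omega$ give $\|\theta-k1_\Omega\|_{3/2}\le C\Area(\gamma_1)$. Since $\theta$ is integer-valued and $f=1$ on $\Omega$,
\[
\big|V(\gamma)-k|\Omega|\big|\le\int|\theta-k1_\Omega|\le\int|\theta-k1_\Omega|^{3/2}\le C_\Sigma\Area(\gamma_1)^{3/2}.\qedhere
\]
\end{proof}

\subsection{Varying the map and the metric}
A \emph{pair} $(u,e)$ consists of $u\in\cM$ and a smooth map $e:\oB\to SL_2(\RR)$. Its energy
\[
D(u,e)=\frac12\int_\bB|\nabla u\,e|^2
\]
is the Dirichlet energy of $u$ in the metric for which the columns of $e$ are orthonormal. Since $J(Pe)=J(P)$, we have $D(u,e)\ge\Area(u)$. We identify a map $u$ with the pair $(u,I)$.

A \emph{variation} of $(u,e)$ is $\xi=(v,h)$, where $v\in T_u\cM$ and $h$ is a smooth field of symmetric trace-free $2\times2$ matrices on $\oB$. Its norm is
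\[
\|\xi\|=\|v\|_\infty+\|\nabla v\,e\|_2+\|h\|_\infty .
\]
Let $\Exp$ be the exponential map of a metric on $\RR^3$ which is Euclidean outside a compact set and is a product near $\Sigma$, so that $\Sigma$ is totally geodesic. The variation $\xi$ moves $(u,e)$ to the pair $(\Exp_uv,\,e\exp h)$, and changes $D+HV$ by
\[
F(\xi)=D(\Exp_uv,\,e\exp h)-D(u,e)+H\,V\big(s\mapsto\Exp_u(sv)\big).
\]
Let $\ell(\xi)$ and $q(\xi)$ be the first and second derivatives of $F(s\xi)$ at $s=0$. They are a linear and a quadratic form in $\xi$.

\begin{lemm}\label{lemm:taylor}
If $D(u,e)\le\Lambda$ and $\|\xi\|\le1$, then
\[
|q(\xi)|\le C_\Lambda\|\xi\|^2,\qquad|F(\xi)-\ell(\xi)-\tfrac12q(\xi)|\le C_\Lambda\|\xi\|^3,
\]
where $C_\Lambda$ does not depend on the pair.
\end{lemm}
\begin{proof}
The derivatives of $\Exp_yv$ of any given positive order are bounded on $\{|v|\le1\}$. So for $u_s=\Exp_u(sv)$ and $0\le s\le1$, the chain rule gives $\|\partial_s^ju_s\|_\infty\le C\|\xi\|^j$ when $1\le j\le3$, and
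\[
\|\partial_s^j\nabla u_s\,e\|_2+\|\partial_s^j\exp(sh)\|_\infty\le C_\Lambda\|\xi\|^j\quad\text{when }0\le j\le3.
\]
Writing $J(\nabla u_s\,e)$ for $J(\nabla u_s)$ in the volume term, we get $|\frac{d^j}{ds^j}F(s\xi)|\le C_\Lambda\|\xi\|^j$ for $j=2,3$ from the Leibniz rule.
\end{proof}

We call a pair \emph{$\delta$-critical} if $|\ell(\xi)|\le\delta\|\xi\|$ for all variations $\xi$. For $e=I$,
\begin{equation}\label{eq:first}
\ell(v,h)=L_u(v)+\int_\bB\langle\Phi(\nabla u),h\rangle,\qquad
L_u(v):=\int_\bB\langle\nabla u,\nabla v\rangle+Hf(u)\langle v,J(\nabla u)\rangle .
\end{equation}
For functions $\eta$ on $\oB$ and $\Psi$ on $\RR^3$ we note the identity
\begin{equation}\label{eq:test}
L_u\big(\eta\,\nabla\Psi(u)\big)=\int_\bB\langle\nabla\eta,\nabla(\Psi\circ u)\rangle+\eta\,Q_\Psi(u,\nabla u),
\end{equation}
where $Q_\Psi(y,P)=\sum_i\nabla^2\Psi(y)(P_i,P_i)+Hf(y)\langle\nabla\Psi(y),J(P)\rangle$. By Lemma~\ref{lemm:barrier}, $Q_{G_\ep}(y,P)$ is positive whenever $P\ne0$ and $\Phi(P)=0$. So for each small $\ep$ and each $R$, compactness and homogeneity give $c,C>0$ with
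\begin{equation}\label{eq:coercive}
Q_{G_\ep}(y,P)\ge c|P|^2-C|\Phi(P)|\quad\text{for all $P$ and all }|y|\le R .
\end{equation}

\section{Estimates for almost critical points}\label{sec:estimates}
\subsection{Maps whose Laplacian is a measure}
We consider maps $w\in W^{1,2}(\bB;\RR^3)$ satisfying
\begin{equation}\label{eq:ab}
\Big|\int_\bB\langle\nabla w,\nabla\phi\rangle\Big|\le a\|\phi\|_\infty+b\|\nabla\phi\|_2\quad\text{for all }\phi\in C^\infty(\oB;\RR^3).
\end{equation}

\begin{lemm}\label{lemm:key}
The following statements hold for maps satisfying~\eqref{eq:ab}.
\begin{enumerate}
\item[(a)] $\Area(w)\le C(a^2+b^2+b\|\nabla w\|_2)$, with $C$ universal.
\item[(b)] If $w_n$ satisfies~\eqref{eq:ab} with $a_n$ bounded and $b_n\to0$, then $(\nabla w_n)$ is precompact in $L^1(\bB)$.
\item[(c)] If $b=0$ and $w$ is weakly conformal, then $w\in C^0(\oB)$.
\end{enumerate}
\end{lemm}
\begin{proof}
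By the Hahn--Banach and Riesz theorems, there are an $\RR^3$-valued measure $m$ on $\oB$ with $|m|(\oB)\le a$, and a map $w'$ with $\|\nabla w'\|_2\le b$, such that
\begin{equation}\label{eq:neumann}
\int_\bB\langle\nabla(w-w'),\nabla\phi\rangle=\int_{\oB}\langle\phi,dm\rangle\quad\text{for all }\phi\in C^\infty(\oB;\RR^3).
\end{equation}
So, up to a constant, $w-w'$ is the potential of $m$ with respect to the Neumann function of the disk, which in complex notation is $-\frac1{2\pi}(\log|x-p|+\log|1-\bar px|)$. Put $k_p(x)=(x-p)/|x-p|^2$. Let $-2\pi\sigma$ be the sum of $m$ and the image of $m|_{\oB\setminus\{0\}}$ under $p\mapsto1/\bar p$. Then $|\sigma|(\RR^2)\le a$, and almost everywhere in $\bB$,
\[
\nabla w=P+\nabla w',\qquad P(x)=\int_{\RR^2}d\sigma(p)\otimes k_p(x).
\]

(a) Since the cross product is antisymmetric,
\[
J(P)=\frac12\iint\det(k_p,k_{p'})\,d\sigma(p)\times d\sigma(p'),\qquad
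\det(k_p,k_{p'})=\frac{\det(x-p,x-p')}{|x-p|^2|x-p'|^2}.
\]
The last function vanishes if $p=p'$. Otherwise it is at most $|x-p|^{-1}|x-p'|^{-1}$ in absolute value, and it is $O(|x|^{-3})$ at infinity because its numerator is affine in $x$. Hence it lies in $L^1(\RR^2)$. Its norm does not depend on $p\neq p'$, since it is invariant under similarities of the plane. Therefore $\|J(P)\|_1\le Ca^2$, which gives (a).

(b) The map $p\mapsto k_p\in L^1(\bB)$ is continuous and tends to $0$ at infinity. So the fields $P_n$ lie in the closed convex hull of a fixed compact subset of $L^1(\bB)$, and this hull is compact. Also $\nabla w_n'\to0$ in $L^2$.

(c) Now $\nabla w=P$. Testing~\eqref{eq:neumann} with logarithmic cut-offs shows that $m$, and hence $\sigma$, has no atoms. Let $\mathbf t$ and $\mathbf n$ be the unit tangent and normal of a segment $[x,x']\subseteq\bB$. For almost every $(x,x')$, conformality gives
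\[
|w(x)-w(x')|\le\int_{[x,x']}|P\mathbf t|=\int_{[x,x']}|P\mathbf n|\le\int_{\RR^2}\Big(\int_{[x,x']}|\langle k_p,\mathbf n\rangle|\Big)d|\sigma|(p).
\]
The inner integral vanishes if $p$ is on the line through $x$ and $x'$. Otherwise it is the angle subtended by the segment at $p$, so it is at most $\pi$. If $|x-x'|=r^2\le1$ and $|p-x|\ge2r$, it is at most $r$. Thus
\[
|w(x)-w(x')|\le\pi|\sigma|(\{p:|p-x|<2r\})+ar.
\]
As $|\sigma|$ is finite and has no atoms, the right-hand side tends to $0$ with $r$, uniformly in $x$.
\end{proof}

\subsection{Removing the constraint on test functions}
Almost critical maps satisfy~\eqref{eq:ab} in a localized form.

\begin{lemm}\label{lemm:unconstrained}
Let $u\in\cM$ be $\delta$-critical with $D(u)\le\Lambda$. Then $\|\Phi(\nabla u)\|_1\le\delta$, and for all $\phi\in C^\infty(\oB;\RR^3)$,
\[
\Big|\int_\bB\langle\nabla u,\nabla\phi\rangle\Big|\le C_0\int_\bB\big(|\phi|+\widehat{|\phi|}\big)|\nabla u|^2+C_\Lambda\delta\|\phi\|,
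\]
where $C_0$ depends only on $\Sigma$ and $H_0$.
\end{lemm}
\begin{proof}
The first claim follows from~\eqref{eq:first} with $v=0$. Next write $\phi=v+\chi N(u)$ with $v=\pi_u\phi$, as in~\eqref{eq:projection}. The maximum principle gives $|\chi|\le\widehat{|\phi|}$, and the Dirichlet principle gives $\|\nabla\chi\|_2\le\|\nabla\langle\phi,N(u)\rangle\|_2$. In particular $\|v\|\le C_\Lambda\|\phi\|$. Now
\begin{align*}
\int_\bB\langle\nabla u,\nabla\phi\rangle={}&L_u(v)-H\int_\bB f(u)\langle v,J(\nabla u)\rangle\\
&+\int_\bB\chi\sum_i\nabla^2d(u)(u_{x^i},u_{x^i})+\int_\bB\langle\nabla(d\circ u),\nabla\chi\rangle .
\end{align*}
The last integral is zero, because $\chi$ is harmonic and $d\circ u=0$ on $\partial\bB$. The other three terms obey the stated bound.
\end{proof}

\begin{coro}\label{coro:gap}
Every non-constant $0$-critical map satisfies $D(u)\ge c(\Sigma,H_0)>0$.
\end{coro}
\begin{proof}
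Lemmas~\ref{lemm:unconstrained} and~\ref{lemm:key}(a) give $D(u)=\Area(u)\le C\,(4C_0D(u))^2$.
\end{proof}

\section{Second variation and approximate index}\label{sec:index}
Put $\Gamma_y(v,v)=\partial_s^2\Exp_y(sv)|_{s=0}$. Using $|P\exp(sh)|^2=\langle P^\top P,\exp(2sh)\rangle$, we find that the form $q$ at $u=(u,I)$ is
\begin{equation}\label{eq:second}
\begin{split}
q_u(v,h)={}&\int_\bB\Big(|\nabla v|^2+4\langle\nabla v,\nabla u\,h\rangle+2|\nabla u\,h|^2\Big)+L_u\big(\Gamma_u(v,v)\big)\\
&+H\int_\bB f(u)\langle v,\,v_{x^1}\times u_{x^2}+u_{x^1}\times v_{x^2}\rangle+\langle\nabla f(u),v\rangle\langle v,J(\nabla u)\rangle .
\end{split}
\end{equation}
If $u$ solves~\eqref{eq:cmc} and maps into $\overline{\Omega'}$, then $f(u)=1$ and $\nabla f(u)=0$, and integration by parts gives
\begin{equation}\label{eq:boundary-term}
L_u\big(\Gamma_u(v,v)\big)=\int_{\partial\bB}\langle\Gamma_u(v,v),u_r\rangle=\int_{\partial\bB}\langle A_\Sigma(v,v),u_r\rangle .
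\end{equation}
In this case $q_u(v,0)$ is the form~\eqref{eq:index-form}.

\begin{defi}
A pair is a \emph{$\delta$-saddle} if it is $\delta$-critical and has no two-dimensional space of variations on which $q(\xi)<-\delta\|\xi\|^2$ for all $\xi\ne0$.
\end{defi}

These notions do not depend on the parametrization. By the uniformization theorem, every smooth metric on $\oB$ is conformal to the Euclidean one through an orientation-preserving diffeomorphism of $\oB$. So for each pair $(u,e)$ there is a diffeomorphism $\varphi$ with $\nabla\varphi=\lambda\,(e\circ\varphi)\,O$, where $\lambda(x)>0$ and $O(x)\in SO(2)$. A change of variables shows that $D(u\circ\varphi)=D(u,e)$, and that
\begin{equation}\label{eq:reparam}
(v,h)\mapsto\big(v\circ\varphi,\ O^\top(h\circ\varphi)O\big)
\end{equation}
is a linear isometry from the variations of $(u,e)$ onto those of $u\circ\varphi$ which preserves $F$. Hence $u\circ\varphi$ is $\delta$-critical, or a $\delta$-saddle, whenever $(u,e)$ is. When $e=I$, this applies to every M\"obius transformation $\varphi$ of the disk.

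The next lemma provides directions of descent along a path that avoids $\delta$-saddles.

\begin{lemm}\label{lemm:selection}
Let $(u_t,e_t)_{t\in[0,1]}$ be a smooth path of pairs, and let $\delta,\tau>0$. Suppose $K\subseteq[0,1]$ is compact and $(u_t,e_t)$ is not a $\delta$-saddle for any $t\in K$. Then there are variations $w(t),z(t)$ of $(u_t,e_t)$, smooth in $(t,x)$, such that for $t\in K$,
\[
\|w\|_t<4,\qquad\|z\|_t<1,\qquad\ell_t(w)<\tau,\qquad\ell_t(z)+q_t(w)<-\delta .
\]
\end{lemm}
\begin{proof}
Let $X$ be the space of all smooth $(\phi,h)$, with $h$ symmetric and trace-free and no boundary condition on $\phi$. At time $t$, let $(\phi,h)$ stand for the variation $(\pi_{u_t}\phi,h)$. Then the seminorm $\|\cdot\|_t$ and the forms $\ell_t,q_t$ are defined on $X$, and are jointly continuous in $(t,\xi)$ when $\xi$ ranges over a finite-dimensional subspace. Since the required inequalities are strict, it suffices to find continuous $w,z$ with values in such a subspace and to smooth them in $t$.

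Let $K_0$ be the compact set of $t\in K$ at which the pair is $\delta$-critical. For $t_0\in K_0$ there is a plane of variations on whose unit circle $q_{t_0}<-\delta$. Choose a closed half of this circle on which $\ell_{t_0}\le0$. On this arc,
\begin{equation}\label{eq:arc}
\|\cdot\|_t<2,\qquad\ell_t<\tau/2,\qquad q_t<-\delta
\end{equation}
for all $t$ near $t_0$. So we can divide $[0,1]$ into short closed intervals such that each interval $I_j$ meeting $K_0$ has an arc $C_j\subseteq X$, with antipodal endpoints $\pm w_j$, on which~\eqref{eq:arc} holds for all $t\in I_j$. The union $U$ of these intervals is a neighborhood of $K_0$ in $[0,1]$.

Put $W_t=\{\|\cdot\|_t<4,\ \ell_t<\tau,\ q_t<-\delta\}$. Suppose $I_j$ and $I_{j+1}$ share an endpoint $t$. Choose the sign for which the bilinear form of $q_t$ satisfies $q_t(w_j,\pm w_{j+1})\le0$. Then the curve
\[
w_j\cos\vartheta\pm w_{j+1}\sin\vartheta,\qquad0\le\vartheta\le\pi/2,
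\]
lies in $W_t$. Followed by $C_{j+1}$ if the sign is negative, it joins $w_j$ to $w_{j+1}$ within $W_{t'}$ for all $t'$ near $t$. Let $w$ traverse this curve during a short interval around each such $t$, and let $w=w_j$ on the rest of $I_j$. Then $w$ is continuous on $U$ and $w(t)\in W_t$. Multiply $w$ by a cut-off function which equals $1$ on $K_0$ and vanishes outside $U$. Now $\|w\|_t<4$, $\ell_t(w)<\tau$ and $q_t(w)\le0$ on $[0,1]$, while $q_t(w)<-\delta$ on $K_0$.

For each $t\in K$ some $z$ satisfies $\|z\|_t<1$ and $\ell_t(z)+q_t(w(t))<-\delta$: take $z=0$ if $t\in K_0$, and use the failure of $\delta$-criticality otherwise. These conditions are convex in $z$ and open in $t$, so a partition of unity gives $z(t)$.
\end{proof}

\section{Existence of almost critical points}\label{sec:existence}
For a smooth path of pairs $(u_t,e_t)_{t\in[0,1]}$, let $D(t)=D(u_t,e_t)$, let $V(t)$ be the volume of the path $(u_s)_{s\in[0,t]}$, and let $E(t)=D(t)+HV(t)$. We call the path a \emph{sweepout} if $u_0$ and $u_1$ are constant and $V(1)=|\Omega|$. To obtain one, extend a suitably oriented diffeomorphism $S^2\to\Sigma$ to a smooth map $\psi$ on the closed unit ball, and take $u_t(x)=\psi(x\sin\pi t,\cos\pi t)$ and $e_t=I$.

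\begin{lemm}\label{lemm:mountain}
There is $\beta>0$ such that, on every sweepout, $D(t)\le\beta$ implies $E(t)\le\max E-\beta$.
\end{lemm}
\begin{proof}
Take $\beta$ so small that $\beta'=C_\Sigma(3\beta)^{3/2}$ satisfies $2\beta'<|\Omega|$ and $2H_0\beta'\le\beta$. On the component of $\{D\le3\beta\}$ containing $t$, Lemma~\ref{lemm:isoperimetric} keeps $V$ within $\beta'$ of a single multiple of $|\Omega|$. This component is therefore not $[0,1]$, so it contains some $t'$ with $D(t')=3\beta$. Then $E(t')-E(t)\ge2\beta-2H\beta'\ge\beta$.
\end{proof}

\begin{prop}\label{prop:existence}
For almost every $H\in(0,H_1)$ there are $R,\Lambda$ such that, for every $\delta>0$, some $\delta$-saddle $u\in\cM$ satisfies $\|u\|_\infty\le R$ and $\beta\le D(u)\le\Lambda$.
\end{prop}
\begin{proof}
For $\kappa>0$ let $\omega(\kappa)=\inf\max_t(\kappa D+V)$, the infimum being over all sweepouts. This function is finite and non-decreasing, so it is differentiable at $1/H$ for almost every $H$. Fix such an $H$, and put
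\[
c=H\omega(1/H)=\inf\max_tE,\qquad\Lambda=\omega'(1/H)+2 .
\]
Since $\inf\max_t(E+\alpha D)=H\omega((1+\alpha)/H)$, for every small $\alpha>0$ there is a sweepout with
\begin{equation}\label{eq:good-sweepout}
E(t)+\alpha D(t)\le c+(\Lambda-1)\alpha\quad\text{for all }t.
\end{equation}
Compose its maps with $y\mapsto g(|y|)y/|y|$, where $g$ is a fixed bounded smooth function with $0\le g'\le1$ and $g(r)=r$ on $[0,R_0]$, and $\supp f\subseteq\{|y|<R_0\}$. This preserves $V(t)$ and does not increase $D(t)$. So we may assume $\|u_t\|_\infty\le R:=\sup g$.

Let $K=\{t:E(t)\ge c-\alpha\}$. If $\Lambda\alpha<\beta$, then~\eqref{eq:good-sweepout} and Lemma~\ref{lemm:mountain} give $\beta<D\le\Lambda$ on $K$. In particular $0,1\notin K$. By~\eqref{eq:reparam}, it remains to show that for small $\alpha$ some pair with $t\in K$ is a $\delta$-saddle.

Suppose none is, and take $w,z$ from Lemma~\ref{lemm:selection} with $\tau=\alpha/4$. By Lemma~\ref{lemm:taylor} there is $s_0\in(0,\frac15)$, depending on $\delta$ and $\Lambda$ but not on $\alpha$, such that for $t\in K$ and $0\le s\le s_0$,
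\[
F_t\big(sw+\tfrac{s^2}2z\big)\le s\,\ell_t(w)+\tfrac{s^2}2\big(\ell_t(z)+q_t(w)\big)+C_\Lambda s^3\le\frac\alpha4-\frac{\delta s^2}4 .
\]
Choose a smooth function $s:[0,1]\to[0,s_0]$ which vanishes outside $K$ and equals $s_0$ where $E\ge c-\alpha/2$. Move each pair by $\xi(t)=sw+\frac{s^2}2z$. By Stokes' theorem for rectangles, the result is a sweepout, and its functional is $\widetilde E(t)=E(t)+F_t(\xi(t))$. Where $E<c-\alpha/2$ we have $\widetilde E<c-\alpha/4$, and elsewhere $\widetilde E\le c+\Lambda\alpha-\delta s_0^2/4$. For small $\alpha$ this contradicts the definition of $c$.
\end{proof}

\section{Passage to the limit as $\delta\to0$}\label{sec:limit}
Fix $H\in(0,H_1)$. We call $(u_n)\subseteq\cM$ an \emph{almost critical sequence} if $\sup_n\|u_n\|<\infty$ and $u_n$ is $\delta_n$-critical with $\delta_n\to0$.

\begin{prop}\label{prop:concentration}
There is $\ep_0>0$ with the following property. Every almost critical sequence has a subsequence which converges weakly in $W^{1,2}$ to a weakly conformal map $u\in C^0(\oB)$, and for which the measures $|\nabla(u_n-u)|^2dx$ converge weakly on $\oB$ to a finite, possibly empty, sum $\nu$ of atoms. Each atom lies on $\partial\bB$ and has mass at least $\ep_0$.
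\end{prop}
\begin{proof}
\textbf{Step 1: The weak limit.}
By Lemmas~\ref{lemm:unconstrained} and~\ref{lemm:key}(b), we may assume that $u_n\to u$ weakly in $W^{1,2}$ and strongly in $L^2$, and that $\nabla u_n\to\nabla u$ in $L^1$ and almost everywhere. Since $\|\Phi(\nabla u_n)\|_1\to0$, the limit is weakly conformal. It satisfies~\eqref{eq:ab} with $b=0$, so it is continuous by Lemma~\ref{lemm:key}(c). Moreover $|\nabla(u_n-u)|\to0$ weakly in $L^2$, whence
\begin{equation}\label{eq:difference-conformal}
\int_\bB|\Phi(\nabla u_n-\nabla u)|\le\int_\bB|\Phi(\nabla u_n)|+C|\nabla u||\nabla(u_n-u)|\longrightarrow0 .
\end{equation}
We may also assume that $|\nabla(u_n-u)|^2dx\rightharpoonup\nu$, so that $|\nabla u_n|^2dx\rightharpoonup\mu:=|\nabla u|^2dx+\nu$. Define a finite measure $\widetilde\mu$ on $\oB$ by $\int\eta\,d\widetilde\mu=\int(\eta+\widehat\eta)\,d\mu$. For logarithmic cut-offs at $x$ we have $\widehat{\eta_j}\to0$ pointwise on $\oB\setminus\{x\}$, so
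\begin{equation}\label{eq:atoms}
\widetilde\mu(\{x\})\le2\mu(\{x\})=2\nu(\{x\}).
\end{equation}

\textbf{Step 2: $\nu$ is a finite sum of atoms.}
Fix a smooth $\eta\ge0$ on $\oB$ and let $w_n=\eta(u_n-u)$. Below, $o(1)$ tends to zero as $n\to\infty$, independently of the test function $\phi$. Since $u_n\to u$ in $L^2\cap W^{1,1}$,
\[
\int_\bB\langle\nabla w_n,\nabla\phi\rangle=\int_\bB\langle\nabla(u_n-u),\nabla(\eta\phi)\rangle+o(1)\|\phi\| .
\]
By Lemma~\ref{lemm:unconstrained},
\[
\Big|\int_\bB\langle\nabla u_n,\nabla(\eta\phi)\rangle\Big|\le C_0\|\phi\|_\infty\int\eta\,d\widetilde\mu+o(1)\|\phi\|,
\]
and the same bound follows for $u$. Thus $w_n$ satisfies~\eqref{eq:ab} with $a=2C_0\int\eta\,d\widetilde\mu+o(1)$ and $b=o(1)$. Since $\nabla w_n-\eta\nabla(u_n-u)\to0$ in $L^2$, we deduce from~\eqref{eq:area-energy}, \eqref{eq:difference-conformal} and Lemma~\ref{lemm:key}(a) that
\[
\int\eta^2\,d\nu=\lim_n\int_\bB|\nabla w_n|^2=2\lim_n\Area(w_n)\le C_1\Big(\int\eta\,d\widetilde\mu\Big)^2,
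\]
where $C_1=C_1(\Sigma,H_0)$. Hence $\nu(A)\le C_1\widetilde\mu(A)^2$ for compact sets $A$, and then for all Borel sets. The complement of the atoms of $\widetilde\mu$ can be divided into sets of arbitrarily small $\widetilde\mu$-measure, so it is $\nu$-null. By~\eqref{eq:atoms}, each atom of $\nu$ has mass at least $\ep_0=1/(4C_1)$.

\textbf{Step 3: There are no interior atoms.}
Let $0\le\eta\in C_c^\infty(\bB)$ and fix a small $\ep$. The fields $\eta\nabla G_\ep(u_n)\in C^1_c(\bB;\RR^3)$ are bounded in $\|\cdot\|$ and can be approximated by smooth ones, so $L_{u_n}(\eta\nabla G_\ep(u_n))\to0$. By~\eqref{eq:test} and~\eqref{eq:coercive}, $\int\eta\,d\mu\le C\|\nabla\eta\|_2$ with $C$ independent of $\eta$. Logarithmic cut-offs now give $\mu(\{x\})=0$ for all $x\in\bB$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $(u_n)$ be an almost critical sequence with $\inf_nD(u_n)>0$, and fix $x_*\in\partial\bB$. After composition with M\"obius transformations, a subsequence converges in $W^{1,2}_{\mathrm{loc}}(\oB\setminus\{x_*\})$ to a smooth non-constant solution $u:\oB\to\overline{\Omega'}$ of~\eqref{eq:cmc} with finitely many branch points.
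\end{prop}
\begin{proof}
\textbf{Step 1: Normalization.}
For this step, identify $\oB\setminus\{x_*\}$ conformally with the closed upper half-plane, and write $\bB_r^+(x)$ for the half-disk of radius $r$ about $x\in\RR$. Fix $0<\ep_1<\min\{\ep_0,\inf_n\|\nabla u_n\|_2^2\}$. The function
\[
r\mapsto\max_{x\in\RR}\int_{\bB_r^+(x)}|\nabla u_n|^2
\]
increases continuously from $0$ to $\|\nabla u_n\|_2^2$. After a dilation and a translation, it equals $\ep_1$ at $r=1$, with the maximum attained at $x=0$. The new sequence is still almost critical, and we apply Proposition~\ref{prop:concentration} to it. As $\ep_1<\ep_0$, the only possible atom of $\nu$ is $x_*$. So the convergence is strong away from $x_*$, and $\int_{\bB_1^+(0)}|\nabla u|^2=\ep_1>0$. Since traces converge, $u(\partial\bB)\subseteq\Sigma$.

\textbf{Step 2: The equation.}
Let $\eta\in C^\infty(\oB)$ and $\Psi\in C^\infty(\RR^3)$, and suppose that $\eta=0$ on $\partial\bB$ or that $\nabla\Psi$ is tangent to $\Sigma$. Then $\eta\nabla\Psi(u_n)\in T_{u_n}\cM$. If $\eta$ vanishes near $x_*$, we pass to the limit in~\eqref{eq:test} and get
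\begin{equation}\label{eq:weak}
\int_\bB\langle\nabla\eta,\nabla(\Psi\circ u)\rangle+\eta\,Q_\Psi(u,\nabla u)=0 .
\end{equation}
Logarithmic cut-offs remove the restriction at $x_*$. Taking $\Psi$ linear shows that $\Delta u=Hf(u)J(\nabla u)$ weakly.

\textbf{Step 3: Smoothness.}
We use two classical facts about a \emph{continuous} $W^{1,2}$-map $w$ on a planar domain whose distributional Laplacian is a function with $|\Delta w|\le C|\nabla w|^2$. First, $w$ is locally $C^{1,\alpha}$ for some $\alpha>0$~\cite{Tomi}. Second, the zeros of $\nabla w$ are then isolated and of finite order, unless $w$ is constant~\cite{HW}. Both apply to $u$ in $\bB$.

For $x\in\partial\bB$, take Fermi coordinates $\Psi^1,\Psi^2,\Psi^3=d$ near $u(x)$, and extend $\Psi^1,\Psi^2$ to $\RR^3$ with gradients tangent to $\Sigma$. As $u$ is continuous, \eqref{eq:weak} says that near $x$ the functions $w^i=\Psi^i\circ u$ weakly solve a system $\Delta w=b(w,\nabla w)$, with $b$ smooth and quadratic in $\nabla w$. It also says that $w^1,w^2$ satisfy the homogeneous Neumann condition, while $w^3=0$ on $\partial\bB$. Flatten $\partial\bB$ conformally, and reflect $w^1,w^2$ evenly and $w^3$ oddly. The two facts apply to the reflected map. Hence $u\in C^{1,\alpha}(\oB)$, and $\nabla u$ has finitely many zeros in $\oB$. The Schauder estimates for the scalar Dirichlet and Neumann problems now give $u\in C^\infty(\oB)$, and the Neumann conditions mean that $u_r\perp T_u\Sigma$.

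Finally, $\Delta(G_\ep\circ u)=Q_{G_\ep}(u,\nabla u)\ge0$ by~\eqref{eq:coercive}. Applying the maximum principle and letting $\ep\to0$, we get $G\circ u\le1$. So $u(\oB)\subseteq\overline{\Omega'}$, hence $f(u)=1$, and $u$ solves~\eqref{eq:cmc}.
\end{proof}

\begin{prop}\label{prop:index}
For almost every $H\in(0,H_1)$, there is a smooth non-constant solution $u:\oB\to\overline{\Omega'}$ of~\eqref{eq:cmc}, with finitely many branch points, such that $q_u$ is not negative definite on any plane of variations.
\end{prop}
\begin{proof}
Take $\frac1n$-saddles $u_n$ from Proposition~\ref{prop:existence}. Normalize them and pass to a limit $u$ by Proposition~\ref{prop:limit}. Suppose $q_u$ is negative definite on a plane $W$. By~\eqref{eq:second} and~\eqref{eq:boundary-term}, $q_u$ is continuous in the $W^{1,2}\times L^2$-norm. So, using logarithmic cut-offs, we may assume that the elements of $W$ vanish near $x_*$.

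Choose a smooth $\zeta$ which vanishes near $x_*$ and equals $1$ on their supports. For $\xi=(v,h)\in W$, put $\xi_n=(v_n,h)$, where
\[
v_n=\zeta\,\pi_{u_n}v=v-\zeta\chi_nN(u_n)\in T_{u_n}\cM .
\]
The functions $\langle v,N(u_n)\rangle$ converge in $W^{1,2}$ to $\langle v,N(u)\rangle$, which has zero trace. So the harmonic functions $\chi_n$ tend to $0$ in $W^{1,2}$, and they are uniformly bounded. Since $u_n\to u$ in $W^{1,2}$ on $\supp\zeta$, the fields $v_n$ are uniformly bounded and converge to $v$ in $W^{1,2}$, and~\eqref{eq:second} gives $q_{u_n}(\xi_n)\to q_u(\xi)$. As $\xi\mapsto\xi_n$ is linear and $\dim W=2$, there are $c,C>0$ such that $q_{u_n}(\xi_n)\le-c\|\xi\|^2$ and $\|\xi_n\|\le C\|\xi\|$ for all $\xi\in W$ and all large $n$. For large $n$ this is impossible, because $u_n$ is a $\frac1n$-saddle.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:1}}
Let $u$ be given by Proposition~\ref{prop:index}. The form~\eqref{eq:index-form} equals $q_u(\cdot,0)$, so its index on $T_u\cM$ is at most $1$. Since $\pi_u$ is bounded on $W^{1,2}$, the space $T_u\cM$ is dense among the $W^{1,2}$-fields tangent to $\Sigma$ along $\partial\bB$. So $u$ has Morse index at most $1$. As $H_1<H_0$ was arbitrary, the theorem follows. \qed

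\section{Existence for every $H$ when the constraint is convex}\label{sec:convex}
We now assume the hypotheses of Theorem~\ref{thm:2} and take $\Sigma'=\Sigma$. The following bound and its derivation by Hersch's trick are as in~\cite[Section 7]{Cheng22}, except that a pointwise choice of $h$ replaces the index comparison used there.

\begin{prop}\label{prop:bound}
The solutions in Proposition~\ref{prop:index} satisfy $D(u)\le16\pi/H^2$.
\end{prop}
\begin{proof}
Away from the branch points, let $\lambda^2=|\nabla u|^2/2$ and $\mathbf n=J(\nabla u)/\lambda^2$. Then $\nabla\mathbf n=-\nabla u\,S$, where $S$ is symmetric with trace $H$. Let $S^\circ$ be its trace-free part, so that $|S|^2=|S^\circ|^2+H^2/2$. For $\psi\in C^\infty(\oB)$ vanishing near the branch points, set
\[
v=\psi\,\mathbf n,\qquad h=\psi\,S^\circ .
\]
This is a variation, because on $\partial\bB$ the vector $u_r$ is normal to $\Sigma$ and orthogonal to $\mathbf n$. From $\nabla v=\mathbf n\otimes\nabla\psi-\psi\nabla u\,S$ we get
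\begin{gather*}
|\nabla v|^2=|\nabla\psi|^2+\lambda^2\psi^2|S|^2,\qquad
4\langle\nabla v,\nabla u\,h\rangle+2|\nabla u\,h|^2=-2\lambda^2\psi^2|S^\circ|^2,\\
H\langle v,\,v_{x^1}\times u_{x^2}+u_{x^1}\times v_{x^2}\rangle=-\lambda^2\psi^2H^2 .
\end{gather*}
Since $u(\oB)\subseteq\overline\Omega$, the vector $u_r$ is a non-negative multiple of the outer normal of $\Sigma$. So the term~\eqref{eq:boundary-term} is non-positive by convexity, and
\[
q_u(v,h)\le\int_\bB|\nabla\psi|^2-\lambda^2|S|^2\psi^2\le\int_\bB|\nabla\psi|^2-\frac{H^2}4|\nabla u|^2\psi^2=:\mathcal B(\psi).
\]
Using logarithmic cut-offs at the branch points, we see that $\mathcal B$ is not negative definite on any plane in $C^\infty(\oB)$. Now $\mathcal B(1)<0$, and every $\psi$ with $\int_\bB\psi|\nabla u|^2=0$ is $\mathcal B$-orthogonal to $1$. Hence $\mathcal B(\psi)\ge0$ for such $\psi$.

Hersch's lemma~\cite{Hersch} states that a non-zero finite measure on $S^2$ without atoms can be moved by a M\"obius transformation so that its center of mass is the origin. It gives a conformal embedding $\psi:\oB\to S^2$ with $\int_\bB\psi|\nabla u|^2=0$. Summing $\mathcal B(\psi^i)\ge0$ over the three components, we get
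\[
\frac{H^2}2D(u)\le\int_\bB|\nabla\psi|^2\le8\pi .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:2}}
Given $H\in(0,H_0)$, fix $H_1\in(H,H_0)$. Choose values $H^{(n)}\to H$ to which Proposition~\ref{prop:index} applies, and let $u_n:\oB\to\overline\Omega$ be the corresponding solutions. By Corollary~\ref{coro:gap} and Proposition~\ref{prop:bound}, the energies $D(u_n)$ are bounded above and below by positive constants. By~\eqref{eq:first}, $u_n$ is $\delta_n$-critical for the value $H$, with $\delta_n=|H-H^{(n)}|D(u_n)\to0$. Proposition~\ref{prop:limit} now gives the required disk. \qed

\end{document}
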